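# A short proof that the Toeplitz algebra of an SU(2)-subproduct system is equivariantly KK-equivalent to ℂ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arici and Kaad proved that the Toeplitz algebra of the subproduct system of an irreducible representation of $SU(2)$ is equivariantly $KK$-equivalent to $\mathbb C$. The known proofs use either a long analysis of fusion rules and unbounded operators on Hilbert modules, or the Baum–Connes conjecture for a quantum group. We give a short proof from the definitions. We factor the unitary that has to be deformed into reflections, and rotate each reflection to the identity. The key step is an elementary statement about the difference of two projections. The proof applies unchanged to all Temperley–Lieb subproduct systems.

## 1. Introduction

### The theorem

Let $H$ be a finite-dimensional Hilbert space. Let $p\in H\otimes H$ be a vector, also viewed as a map $\mathbb C\to H\otimes H$, such that

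$$
z:=(p^*\otimes 1)(1\otimes p)\in B(H)\ \text{ is unitary},\qquad d:=\|p\|^2\ge 2. \tag{1}
$$

Let $G$ be a second countable compact group that acts unitarily on $H$ and fixes $p$.

The case of Arici and Kaad [AK] is $G=SU(2)$, with $H$ irreducible of dimension $n+1\ge2$. There $p=\sum_{j=0}^n(-1)^je_j\otimes e_{n-j}$ spans the invariant vectors of $H\otimes H$, and (1) holds with $z=(-1)^n$ and $d=n+1$. In general, (1) is the normalised Temperley–Lieb condition of [HN1].

Put $E_0=\mathbb C\Omega$ and $E_1=H$. For $k\ge2$, let $E_k\subset H^{\otimes k}$ be the common kernel of the $k-1$ operators that apply $p^*$ to two adjacent factors. Let $f_k$ be the projection onto $E_k$. Then $E_{k+m}\subset E_k\otimes E_m$, that is,

$$
f_{k+m}(f_k\otimes1)=f_{k+m}=f_{k+m}(1\otimes f_m). \tag{2}
$$

The Fock space is $F=\bigoplus_{k\ge0}E_k$. The *Toeplitz algebra* $\mathcal T\subset B(F)$ is the unital $C^*$-algebra generated by the operators $L_h\xi=f_{k+1}(h\otimes\xi)$, where $h\in H$ and $\xi\in E_k$. The group $G$ acts on $\mathcal T$ by conjugation.

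For $\xi\in E_k$ and $h\in H$, define

$$
\begin{aligned}
\mu_R(\xi\otimes h)&=f_{k+1}(\xi\otimes h), &\qquad \rho\,\xi&=(f_{k+1}\otimes1)(\xi\otimes p)\in E_{k+1}\otimes H,\\
\mu_L(h\otimes\xi)&=f_{k+1}(h\otimes\xi), &\qquad \lambda\,\xi&=(1\otimes f_{k+1})(p\otimes\xi)\in H\otimes E_{k+1}.
\end{aligned}
$$

Lemma 1 will show that, on each $E_k$, the maps $\rho$ and $\lambda$ are positive multiples of isometries $r$ and $\ell$. It will also show that

$$
W_R=\begin{pmatrix}\mu_R\\ r^*\end{pmatrix}:F\otimes H\to F\oplus F,\qquad
W_L=\begin{pmatrix}\mu_L\\ \ell^*\end{pmatrix}:H\otimes F\to F\oplus F
$$

are isometries. All these maps are $G$-equivariant. Following [AK], define two representations of $\mathcal T$ on $F\oplus F$ by

$$
\psi_+(x)=x\oplus x,\qquad \psi_-(x)=W_R(x\otimes1)W_R^* .
$$

**Theorem.** *The pair $(\psi_+,\psi_-)$ defines a class $\beta\in KK^G(\mathcal T,\mathbb C)$. If $\iota:\mathbb C\to\mathcal T$ is the unital inclusion, then*

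$$
[\iota]\otimes_{\mathcal T}\beta=1_{\mathbb C},\qquad \beta\otimes_{\mathbb C}[\iota]=1_{\mathcal T}.
$$

*In particular, $\mathcal T$ and $\mathbb C$ are $KK^G$-equivalent.*

In the $SU(2)$ case this is the main theorem of [AK], Theorem 6.1. Our $\mu_R$ and $r$ are denoted there by $\iota_R^*$ and $V_R$.

### Previous proofs

I know of two proofs.

The original proof [AK, §§3–6 and Appendix A] decomposes every $E_k\otimes E_m$ explicitly and diagonalises several operators in this decomposition. It then proves weighted commutator estimates and a theorem on polar decompositions of Hilbert module operators without closed range. These are used to construct three successive homotopies.

Habbestad and Neshveyev [HN1, HN2] extended the theorem to all Temperley–Lieb vectors and to quantum symmetry groups. They avoid the homotopy by reducing to a computation of the $K$-theory of crossed products. The reduction rests on the Baum–Connes conjecture for the duals of free orthogonal quantum groups, proved by Voigt [V], and on its extension to $U_q(2)$. They suggest that a direct homotopy should also exist in their generality.

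### What is new

The theorem is known; the proof is new. From [AK] we keep the isometries $W_R$ and $W_L$. We also keep a unitary $Z$ that relates the two cycles to be compared, and a splitting $X_0\oplus X_0^\perp$ of the space on which $Z$ acts. The difficulty is to deform $Z$ to $1$ in a way that gives a homotopy of cycles. We do this by factoring $Z$.

* On $X_0^\perp$, $Z$ is the product of a skew-adjoint unitary and a self-adjoint unitary. Both come from the sign of a single difference of two projections (Proposition 4).
* On $X_0$, $Z$ is a direct sum of cyclic permutations, hence a product of adjacent transpositions.

Rotating all the factors to $1$ simultaneously gives one explicit homotopy, valid for every $p$ satisfying (1). We need no decomposition of $E_k\otimes E_m$ for $k,m\geq2$, no unbounded operators, no quantum groups, and no structure theory of $\mathcal T$.

No result of the papers above is used. Lemma 1 is Wenzl's recursion [W], Lemma 2 is a version of the estimate in [AK, §5.1], and Lemma 3 is a standard estimate of Davis–Kahan type [DK]. All three are proved here. The use of the difference of two projections is classical [H, ASS], and our path on $X_0$ plays the role of Pimsner's rotation [P].

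From $KK$-theory we need only the following basic facts [B, §§17, 20]. Let $\varphi_\pm$ be equivariant representations of $\mathcal T$ on a countably generated $G$-Hilbert $B$-module, with $\varphi_+(x)-\varphi_-(x)$ compact for all $x$. They define a class $[\varphi_+,\varphi_-]\in KK^G(\mathcal T,B)$. This class is additive under direct sums, is zero if $\varphi_+=\varphi_-$, and is constant along pointwise norm-continuous paths of such pairs. Products with classes of $*$-homomorphisms are given by functoriality.

## 2. The two isometries

Put $d_{-1}=0$, $d_0=1$ and $d_{k+1}=d\,d_k-d_{k-1}$. Since $d\ge2$, induction gives

$$
d_k-d_{k-1}\ge1,\qquad d_k^2-d_{k-1}d_{k+1}=1\qquad(k\ge0). \tag{3}
$$

Thus $d_k\to\infty$, and the numbers $c_k:=(d_k/d_{k+1})^{1/2}\le1$ increase to a limit.

**Lemma 1.** *The maps $r$ and $\ell$ given on $E_k$ by $c_k\rho$ and $c_k\lambda$ are isometries, and*

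$$
\mu_R^*\mu_R+rr^*=1,\qquad \mu_L^*\mu_L+\ell\ell^*=1 .
$$

*Consequently $W_R$ and $W_L$ are isometries with range $\Omega^\perp\oplus F$.*

*Proof.* Write $\rho_k=\rho|_{E_k}$. Its adjoint $\rho_k^*:E_{k+1}\otimes H\to E_k$ applies $p^*$ to the last two factors. Hence $\ker\rho_k^*=E_{k+2}$.

We show by induction that $\rho_k^*\rho_k=d_{k+1}/d_k$. For $k=0$ this says $\|p\|^2=d$. If it holds for $k-1$, then

$$
f_{k+1}=1-\tfrac{d_{k-1}}{d_k}\,\rho_{k-1}\rho_{k-1}^*\quad\text{on }E_k\otimes H. \tag{4}
$$

For $\xi\in E_k$ we have $(\rho_{k-1}^*\otimes1)(\xi\otimes p)=(1^{\otimes(k-1)}\otimes z)\xi$, which has norm $\|\xi\|$. So (4) gives

$$
\|\rho_k\xi\|^2=\|(f_{k+1}\otimes1)(\xi\otimes p)\|^2=\Big(d-\frac{d_{k-1}}{d_k}\Big)\|\xi\|^2=\frac{d_{k+1}}{d_k}\|\xi\|^2 .
$$

This completes the induction.

Formula (4) says that $\mu_R^*\mu_R+rr^*=1$ on $E_k\otimes H$ for $k\ge1$, and for $k=0$ this is trivial. The range of $\mu_R$ is $\Omega^\perp$ and that of $r^*$ is $F$, which gives the claim about $W_R$. The left-hand statements follow by reversing the order of the tensor factors and using $(1\otimes p^*)(p\otimes1)=z^*$. ∎

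Write $p=\sum_je_j\otimes h_j$, where $(e_j)$ is an orthonormal basis of $H$, and put $L_j=L_{h_j}$. The $h_j$ span $H$ because $z$ is onto, so $1$ and the $L_j$ generate $\mathcal T$. Since $\lambda\xi=\sum_je_j\otimes L_j\xi$, Lemma 1 gives

$$
\lambda^*\lambda=\sum_jL_j^*L_j=\frac{d_{k+1}}{d_k}\quad\text{on }E_k. \tag{5}
$$

In particular $\lambda^*\lambda\geq1$, so $\ell=\lambda(\lambda^*\lambda)^{-1/2}$ is a column with entries in $\mathcal T$. The row $\mu_L$ has entries $L_{e_j}$. Hence **$W_L$ is a matrix over $\mathcal T$.**

Let $P=\mu_R^*\mu_R=1-rr^*$. It projects $E_k\otimes H$ onto $E_{k+1}$.

**Lemma 2.**

(a) *On $E_k\otimes H$, the commutator $[L_j\otimes1,P]$ has norm at most $(d_kd_{k+1})^{-1/2}$.*

(b) *The operator $\psi_+(x)-\psi_-(x)$ is compact for every $x\in\mathcal T$.*

*Proof.* By (2),

$$
\mu_R(L_j\otimes1)=L_j\mu_R,\qquad (L_j\otimes1)\rho=\rho L_j . \tag{6}
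$$

(a) The first identity gives $P(L_j\otimes1)(1-P)=0$, so the commutator equals $(1-P)(L_j\otimes1)P$. Let $\xi\in E_{k+1}\subset E_k\otimes H$ be a unit vector. By Pythagoras' theorem, (6), (5) and (3),

$$
\begin{aligned}
\sum_j\|(1-P)(L_j\otimes1)\xi\|^2
&=\sum_j\|(L_j\otimes1)\xi\|^2-\sum_j\|L_j\mu_R\xi\|^2\\
&=\frac{d_{k+1}}{d_k}-\frac{d_{k+2}}{d_{k+1}}=\frac1{d_kd_{k+1}} .
\end{aligned}
$$

(b) Write $\equiv$ for equality modulo compact operators. By (6), the operator $(L_j\otimes1)r-rL_j$ equals $(c_k-c_{k+1})\rho L_j$ on $E_k$. It is compact because $\rho$ is bounded and $(c_k)$ converges. By (a), $L_j\otimes1$ commutes with $rr^*$ modulo compact operators. Therefore

$$
r^*(L_j\otimes1)=r^*\,rr^*(L_j\otimes1)\equiv r^*(L_j\otimes1)\,rr^*\equiv L_jr^* .
$$

Together with (6), this gives $W_R(L_j\otimes1)\equiv\psi_+(L_j)W_R$. Since $W_RW_R^*\equiv1$, we get $\psi_-(x)\equiv\psi_+(x)$ for $x=1$ and $x=L_j$, hence for all $x\in\mathcal T$. ∎

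So $\beta=[\psi_+,\psi_-]$ is defined. The operator

$$
Q:=\psi_+(1)-\psi_-(1)
$$

is the projection onto $\mathbb C\Omega\oplus0$, on which $G$ acts trivially. Hence $[\iota]\otimes_{\mathcal T}\beta=1_{\mathbb C}$. It remains to compute the other product.

## 3. A difference of two projections

Put

$$
X=F\otimes\mathbb C^2\otimes F=(F\otimes F)\oplus(F\otimes F),\qquad Y=F\otimes H\otimes F,
$$

and consider the two isometries

$$
V=W_R\otimes1,\qquad U=1\otimes W_L
$$

from $Y$ to $X$. For $x\in\mathcal T$, let $\hat x=x\otimes1\otimes1$, acting on $X$ and on $Y$. Define two $C^*$-algebras of operators on $X\oplus Y$:

$$
\begin{aligned}
\mathcal K&=\mathbb K(F)\otimes B(\mathbb C^2\oplus H)\otimes\mathcal T,\\
\mathcal D&=\{T\in M(\mathcal K):[T,\hat x]\in\mathcal K\text{ for all }x\in\mathcal T\}.
\end{aligned}
$$

Here $M(\mathcal K)\subset B(X\oplus Y)$ is the multiplier algebra. Operators on or between closed subspaces of $X\oplus Y$ are extended by zero. The corners of $\mathcal K$ and $M(\mathcal K)$ acting on $X$ are, respectively, the compact and the adjointable operators of the Hilbert module $(F\oplus F)\otimes\mathcal T$. The group $G$ acts on them by conjugation with its diagonal representation on $X$.

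We have $V\in\mathcal D$ by Lemma 2(b). We have $U\in\mathcal D$ because $W_L$ is a matrix over $\mathcal T$ and $U\hat x=\hat xU$.

*Level $k$* is the subspace in which the first tensor factor lies in $E_k$. The projections onto the levels $\le N$ form an approximate unit of $\mathcal K$. This gives the following criterion.

> **(L)** Let $T$ be a bounded operator that shifts levels by a fixed amount, and suppose that its restriction $T_k$ to each level $k$ lies in $\mathcal K$. Then $T\in M(\mathcal K)$. If moreover $\|T_k\|\to0$, then $T\in\mathcal K$.

We use the convention $\operatorname{sgn}0=0$.

**Lemma 3.** *Let $A_1,A_2$ be bounded self-adjoint operators whose spectra lie in $\{0\}\cup\{|s|\ge\delta\}$, where $\delta>0$. For every bounded operator $T$ between the underlying Hilbert spaces,*

$$
\|\operatorname{sgn}(A_2)\,T-T\operatorname{sgn}(A_1)\|\le\frac2\delta\,\|A_2T-TA_1\| .
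$$

*Proof.* Suppose first that $|A_1|,|A_2|\ge\varepsilon>0$. Then $\operatorname{sgn}A_j=\lim_{R\to\infty}\frac1\pi\int_{-R}^R(A_j+is)^{-1}\,ds$ in norm, and

$$
(A_2+is)^{-1}T-T(A_1+is)^{-1}=(A_2+is)^{-1}(TA_1-A_2T)(A_1+is)^{-1}.
$$

This gives the inequality with the constant $\frac1\pi\int_{\mathbb R}(\varepsilon^2+s^2)^{-1}ds=1/\varepsilon$. In general, apply this case with $\varepsilon=\delta/2$ to both terms of

$$
\operatorname{sgn}A_j=\tfrac12\operatorname{sgn}(A_j+\varepsilon)+\tfrac12\operatorname{sgn}(A_j-\varepsilon).\qquad∎
$$

On $Y$, consider the projections $a=rr^*\otimes1$ and $b=1\otimes\ell\ell^*$. They lie in $M(\mathcal K)$ and preserve each of the finite-dimensional spaces $Y_{k,m}=E_k\otimes H\otimes E_m$. Put

$$
A=b-a,\qquad \Sigma=\operatorname{sgn}A .
$$

**Proposition 4.**

(a) *On $Y_{k,m}$, the kernel of $A$ is $E_{k+m+1}$, and every nonzero eigenvalue of $A$ has modulus at least $d_k^{-1/2}$.*

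(b) $\Sigma\in\mathcal D$.

(c) *The operator $V\Sigma U^*$ is skew-adjoint.*

*Proof.* (a) We work in $Y_{k,m}$. By Lemma 1 and the definition of the spaces $E_k$,

$$
\ker a\cap\ker b=(E_{k+1}\otimes E_m)\cap(E_k\otimes E_{m+1})=E_{k+m+1}.
$$

The operator $A$ vanishes on this subspace.

Next we claim that $\|ab\|^2\le1-1/d_k$. If $k=0$ or $m=0$, then $ab=0$. Otherwise, on $E_k\otimes E_{m-1}$ we have

$$
(\rho^*\otimes1)(1\otimes\lambda)=(1^{\otimes(k-1)}\otimes f_m)\,(1^{\otimes(k-1)}\otimes z\otimes1^{\otimes(m-1)}),
$$

which is a contraction. Hence $\|ab\|^2\le c_{k-1}^2c_{m-1}^2\le d_{k-1}/d_k\le1-1/d_k$, by (3).

Now $A^2a=a-aba$ and $A^2b=b-bab$. So the ranges of $a$ and $b$ are invariant under $A^2$, and each is spanned by eigenvectors of $A^2$ with eigenvalues at least $1/d_k$. The same is then true of their sum, which is the orthogonal complement of $E_{k+m+1}$.

(b) The restriction $A_k$ of $A$ to level $k$ lies in $\mathcal K$. By (a), the function $\operatorname{sgn}$ is continuous on its spectrum. So $\operatorname{sgn}A_k\in\mathcal K$, and $\Sigma\in M(\mathcal K)$ by (L).

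The operator $\hat L_j$ maps level $k$ to level $k+1$ and commutes with $b$. By Lemma 2(a), the commutator $[A,\hat L_j]$ has norm at most $(d_kd_{k+1})^{-1/2}$ on level $k$. Apply Lemma 3 to $A_k$ and $A_{k+1}$, with $\delta=d_{k+1}^{-1/2}$. It shows that the norm of $[\Sigma,\hat L_j]$ on level $k$ is at most

$$
2\,d_{k+1}^{1/2}\,(d_kd_{k+1})^{-1/2}=2\,d_k^{-1/2}\longrightarrow0 .
$$

By (L), $[\Sigma,\hat L_j]\in\mathcal K$. Since $\Sigma$ is self-adjoint and the $L_j$ generate $\mathcal T$, we get $\Sigma\in\mathcal D$.

(c) We have

$$
V=\begin{pmatrix}\mu_R\otimes1\\ r^*\otimes1\end{pmatrix},\quad
Va=\begin{pmatrix}0\\ r^*\otimes1\end{pmatrix},\quad
U^*=\begin{pmatrix}1\otimes\mu_L^*&1\otimes\ell\end{pmatrix},\quad
bU^*=\begin{pmatrix}0&1\otimes\ell\end{pmatrix}.
$$

Therefore

$$
VAU^*=V(bU^*)-(Va)U^*=\begin{pmatrix}0&B\\-C^*&0\end{pmatrix},
$$

where $B=(\mu_R\otimes1)(1\otimes\ell)$ and $C=(1\otimes\mu_L)(r\otimes1)$. On $E_k\otimes E_m$, the operators $B$ and $C$ are, respectively, $c_m$ and $c_k$ times the same map

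$$
E_k\otimes E_m\to E_{k+1}\otimes E_{m+1},\qquad \xi\otimes\eta\mapsto(f_{k+1}\otimes f_{m+1})(\xi\otimes p\otimes\eta).
$$

So $B$ and $C$ have the same partial isometry $\Theta$ in their polar decompositions as Hilbert space operators. Since $U$ and $V$ are isometries, the partial isometry in the polar decomposition of $VAU^*$ is $V\Sigma U^*$. Hence

$$
V\Sigma U^*=\begin{pmatrix}0&\Theta\\-\Theta^*&0\end{pmatrix}.\qquad∎
$$

## 4. The homotopy

For $\xi\in E_N$ and $0\le k\le N$, let $\xi^{(k)}$ denote $\xi$ viewed as a vector of $E_k\otimes E_{N-k}$, in the first summand of $X$. The closed span of these vectors is

$$
X_0\cong\bigoplus_{N\ge0}E_N\otimes\mathbb C^{N+1}.
$$

Let $\Pi$ be the projection of $X$ onto $X_0$.

By Proposition 4(a), $\ker A$ is the direct sum of the subspaces $E_N\subset Y_{k,N-k-1}$ with $0\le k<N$. For $\xi$ in such a subspace,

$$
U\xi=\xi^{(k)},\qquad V\xi=\xi^{(k+1)}. \tag{7}
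$$

By Lemma 1, $(UY)^\perp=(F\otimes\Omega)\oplus0$ is spanned by the vectors $\xi^{(N)}$ with $\xi\in E_N$. Likewise $(VY)^\perp=(\Omega\otimes F)\oplus0$ is spanned by the vectors $\xi^{(0)}$. Hence

$$
X_0=U(\ker A)\oplus(UY)^\perp=V(\ker A)\oplus(VY)^\perp .
$$

It follows that both $U$ and $V$ map $(\ker A)^\perp$ unitarily onto $X_0^\perp$.

### The path on $X_0^\perp$

By Proposition 4(b), the operators

$$
J=V\Sigma U^*,\qquad S=U\Sigma U^*
$$

lie in $\mathcal D$. They vanish on $X_0$ and are unitary on $X_0^\perp$. In particular $\Pi=1-S^2\in\mathcal D$. We have $S^*=S$ and, by Proposition 4(c), $J^*=-J$. Moreover $JS=V\Sigma^2U^*=VU^*(1-\Pi)$.

For $t\in[0,1]$, put

$$
w_t=\exp\!\Big(\frac{\pi t}{2}J\Big)\exp\!\Big(\frac{i\pi t}2(S^2-S)\Big).
$$

This is a norm-continuous path of unitaries on $X$ that lies in $\mathcal D$. It satisfies

$$
w_0=1,\qquad w_1=(\Pi+J)(\Pi+S)=\Pi+VU^*(1-\Pi). \tag{8}
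$$

### The path on $X_0$

Let $q_k$ be the projection onto the closed span of the vectors $\xi^{(k)}-\xi^{(k+1)}$, where $\xi\in E_N$ and $N>k$. By (7),

$$
q_k=\tfrac12\,(U-V)\,(1-\Sigma^2)_k\,(U-V)^*,
$$

where the subscript denotes restriction to level $k$. So $q_k\in\mathcal K$. Put

$$
g_k(t)=1+(e^{i\pi t}-1)q_k,\qquad u_t=g_0(t)\,g_1(t)\,g_2(t)\cdots .
$$

All factors are the identity on $X_0^\perp$. They preserve $E_N\otimes\mathbb C^{N+1}$, and only the first $N$ of them act nontrivially there. So $u_t$ is a well-defined unitary on the Hilbert space $X$, and $u_0=1$.

The reflection $g_k(1)$ exchanges $\xi^{(k)}$ and $\xi^{(k+1)}$. Hence $u_1$ is the cyclic permutation

$$
u_1\xi^{(k)}=\xi^{(k+1)}\quad(k<N),\qquad u_1\xi^{(N)}=\xi^{(0)}\qquad(\xi\in E_N). \tag{9}
$$

We do not claim that $u_t$ is norm-continuous in $t$, or that it lies in $M(\mathcal K)$. We need only the following.

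**Lemma 5.** *For every $x\in\mathcal T$, the map $t\mapsto u_t\hat xu_t^*-\hat x$ is a norm-continuous path in $\mathcal K$.*

*Proof.* The elements $x$ with this property form a unital $C^*$-subalgebra of $\mathcal T$. So we may take $x=L_j^*$. Put $y=\hat x$.

The operator $L_j^*$ kills $\Omega$ and otherwise contracts the first tensor factor with $h_j$. Thus

$$
y\,\xi^{(0)}=0,\qquad y\,\xi^{(k)}=(L_j^*\xi)^{(k-1)}\quad(k\ge1).
$$

Hence $yX_0\subset X_0$, and $q_ky=yq_{k+1}$ on $X_0$. It follows that

$$
u_ty=y\,g_1(t)g_2(t)\cdots=y\,g_0(t)^*u_t\quad\text{on }X_0 .
$$

So $u_tyu_t^*$ equals $y\,g_0(t)^*$ on $X_0$, while it equals $u_ty$ on $X_0^\perp$. Together these give

$$
u_tyu_t^*-y=(e^{-i\pi t}-1)\,yq_0+(u_t-1)K,\qquad K:=\Pi y(1-\Pi).
$$

The first term is a continuous path in $\mathcal K$.

For the second term, note that $K\in\mathcal K$ because $\Pi\in\mathcal D$. Let $K_M$ be $K$ followed by the projection onto the levels $\le M$, so that $\|K-K_M\|\to0$. The projection $q_k$ is supported on levels $k$ and $k+1$. Hence

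$$
u_tK_M=g_0(t)\cdots g_M(t)K_M,
$$

which is a continuous path in $\mathcal K$. These paths converge to $u_tK$ uniformly in $t$. ∎

### Proof of the theorem

Put $Z_t=w_tu_t$ and define $*$-homomorphisms $\varphi_t:\mathcal T\to B(X)$ by

$$
\varphi_t(x)=Z_t\,\hat x\,Z_t^*,\qquad t\in[0,1].
$$

We have

$$
\varphi_t(x)-\hat x=w_t(u_t\hat xu_t^*-\hat x)w_t^*+[w_t,\hat x]\,w_t^* .
$$

By Lemma 5, and because $w_t\in\mathcal D$, this is a norm-continuous path in $\mathcal K$. In particular, each $\varphi_t$ is a representation on the Hilbert module $(F\oplus F)\otimes\mathcal T$. It is equivariant, because $U$, $V$, $\Sigma$ and the $q_k$ are. Also $\varphi_0=\psi_+\otimes1$. So $(\varphi_t,\psi_-\otimes1)$ is a homotopy, and

$$
\beta\otimes_{\mathbb C}[\iota]=[\psi_+\otimes1,\ \psi_-\otimes1]=[\varphi_1,\ \psi_-\otimes1].
$$

It remains to compute $\varphi_1$. Write $Z=Z_1$. Then $ZU=V$: this holds on $(\ker A)^\perp$ by (8), and on $\ker A$ by (7) and (9). On $(UY)^\perp=F\otimes\Omega$, formula (9) gives $Z(\xi\otimes\Omega)=\Omega\otimes\xi$. Since $\hat xU=U\hat x$ and $\hat x(\xi\otimes\Omega)=x\xi\otimes\Omega$, we obtain

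$$
\varphi_1(x)=V\hat xV^*+Q\otimes x=\psi_-(x)\otimes1+Q\otimes x .
$$

Thus $(\varphi_1,\psi_-\otimes1)$ is the direct sum of two pairs. On the submodule $(\mathbb C\Omega\oplus0)\otimes\mathcal T\cong\mathcal T$ it is $(\mathrm{id}_{\mathcal T},0)$. On the orthogonal complement its two entries are equal. Therefore $\beta\otimes_{\mathbb C}[\iota]=1_{\mathcal T}$. ∎

## 5. Two remarks

**The Gysin sequence.** The application in [AK, §7] follows as it does there. The vacuum projection $Q_0=1-\mu_L\mu_L^*$ lies in $\mathcal T$ and $\Omega$ is cyclic, so $\mathbb K(F)\subset\mathcal T$. The projections $\psi_+(Q_0)$ and $\psi_-(Q_0)$ have ranks $2$ and $\dim H$. By the theorem, the six-term sequence for $\mathcal O=\mathcal T/\mathbb K(F)$ becomes

$$
0\to K_1(\mathcal O)\to\mathbb Z\xrightarrow{\ 2-\dim H\ }\mathbb Z\to K_0(\mathcal O)\to0 .
$$

**Quantum symmetries.** Suppose that a compact quantum group is represented unitarily on $H$ and leaves the line $\mathbb Cp$ invariant. Let it act on the middle factor $\mathbb C^2$ of $X$ as it does on $\mathbb C\oplus\mathbb Cp$. The operators $W_R$, $W_L$ and $Z_t$ are built from $p$ and the $f_k$ without permuting tensor factors, so they are intertwiners. The homotopy $\varphi_t$ is therefore equivariant for the quantum group. So the same argument also proves the quantum-equivariant theorems of [HN1, HN2] without the Baum–Connes conjecture.
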